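\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}^4}

\title[Sharp mass estimates]{Sharp mass estimates for \\ four-dimensional Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^4,g)$ be a closed Einstein manifold with $Ric=3g$, and let $m(p)$ be the ADM mass of its blow-up by the Green's function with pole at $p$. We bound $m(p)$ from below by the corresponding Neumann quantity of a spherical cap with the same volume as $M$. This improves the mass--volume inequality of Gursky and Malchiodi. Among metrics with $Ric\geq 3g$ it is optimal for every volume up to half that of $S^4$. We then prove two gap theorems with no topological assumption. If $m\leq1$ everywhere, then $g$ is the round metric on $S^4$ or the Fubini--Study metric. If $(M,g)$ is not the round sphere, then $m>1/18$ everywhere.
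\end{abstract}

\maketitle

\section{Introduction and Statement of Main results}

How close can a positive Einstein four-manifold come to the round sphere? Let $(M^4,g)$ be closed and connected, with $Ric=3g$ and volume $V$, and set
\[
\theta=\frac{V}{Vol(S^4)}=\frac{3V}{8\pi^2}.
\]
Bishop's theorem gives $\theta\le1$, and the Fubini--Study metric $g_{FS}$ has $\theta=3/4$. It is known that $\theta\leq 1-\epsilon_0$ away from the round sphere, with a non-explicit $\epsilon_0>0$ (see \cite{HM}, \cite{KP}). The explicit bounds depend on the topology. By Gursky \cite{Gur} and Gursky--LeBrun \cite{GL}, if $M$ is oriented and is neither the round $S^4$ nor $(\CP,g_{FS})$, then
\begin{equation}\label{topvol}
\theta\le\tfrac1{12}\big(2\chi(M)-3|\tau(M)|\big).
\end{equation}
This says nothing once $2\chi-3|\tau|\ge12$, and positive Einstein metrics are now known on infinitely many four-manifolds \cite{Oz}.

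Gursky and Malchiodi \cite{GM} proposed measuring the gap by a mass. Let $L=-\Delta+2$, and let $G=G_p$ solve $LG=4\pi^2\delta_p$. Then $G=r^{-2}+A+O(r)$, where $r=d(p,\cdot)$. The metric $G^2g$ is scalar-flat and asymptotically flat. By Viaclovsky \cite{V}, its ADM mass, normalized as in \cite{GM}, is
\begin{equation}\label{mass}
m(p)=12A-1.
\end{equation}
The round $S^4$, $(\CP,g_{FS})$ and the round $\RP$ have $m\equiv0$, $1$ and $3$, respectively. The main inequality of \cite{GM} (Theorem 1.2 there) is
\begin{equation}\label{GMineq}
m(p)\ge\mu_0(\theta):=\frac{(1-\theta)(5-4\theta)}{\theta}.
\end{equation}
It was later applied to metrics of positive sectional curvature in \cite{GM2}. Related estimates for $G$ appear in \cite{Man} and \cite{KP}, but we know of no improvement of \eqref{GMineq}.

Our first result is such an improvement. For $0<\theta\le1$ define
\begin{equation}\label{mu}
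\mu(\theta)=3\Big(\frac{1-s}{s}\Big)^2,\qquad\text{where } 3s^2-2s^3=\theta,\quad 0<s\le1.
\end{equation}
The function $\mu$ is decreasing. The cap in $S^4$ of volume $V$ has radius $R$ with $\sin^2(R/2)=s$, and $\mu(\theta)$ is the value of \eqref{mass} for the Neumann Green's function of this cap, with pole at the center.

\begin{theorem}\label{Thm1}
Let $(M^4,g)$ be closed and connected, with $Ric=3g$. Then for every $p\in M$,
\begin{equation}\label{main}
m(p)\ge\mu(\theta).
\end{equation}
Equality holds if and only if $(M,g)$ is the round $S^4$ or $\RP$. The same conclusions hold if $Ric\ge3g$ on $M$ and $Ric=3g$ near $p$, with $m(p)$ defined by $L=-\Delta+2$ and \eqref{mass}.
\end{theorem}

A direct computation gives
\[
\mu(\theta)-\mu_0(\theta)=\frac{4(1-s)^3(1+s)(1-2s)^2}{\theta}.
\]
Thus \eqref{main} is strictly stronger than \eqref{GMineq} except at $\theta=\frac12$ and $\theta=1$, where both are attained. As $\theta\to0$ we have $\mu\sim9/\theta$, whereas $\mu_0\sim5/\theta$. Under a Ricci lower bound nothing better is true for $\theta\le\frac12$:

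\begin{theorem}\label{Thm2}
For each $\theta\in(0,\frac12]$ there are smooth metrics $g_j$ on $S^4$, with sectional curvature at least $1$ everywhere and equal to $1$ near a point $p$, whose volume ratios tend to $\theta$ and for which $m_{g_j}(p)\to\mu(\theta)$.
\end{theorem}

Theorem \ref{Thm1} raises the thresholds $22/3$ and $12$ of \cite[Corollaries 1.6 and 1.7]{GM}. It also improves the bound $\operatorname{diam}\ge2\arctan m^{-1/2}$, proved in \cite[Theorem 1.10]{GM} for $m>3$.

\begin{corollary}\label{Cor1}
Let $Ric=3g$. If $M=S^4$ and $m(p)<\mu(\frac13)=7.529\ldots$ for some $p$, then $g$ is round. If $M=\CP$ and $m(p)<\mu(\frac14)=12.782\ldots$ for some $p$, then $g$ is isometric to $g_{FS}$.
\end{corollary}

\begin{corollary}\label{Cor2}
Under the assumptions of Theorem \ref{Thm1},
\[
\operatorname{diam}(M,g)\ge2\operatorname{arccot}\big((m(p)/3)^{1/4}\big).
\]
\end{corollary}

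Corollary \ref{Cor1}, like the gap theorems of \cite{GM}, relies on \eqref{topvol}. Our second main result is a sharp gap theorem that holds on every four-manifold.

\begin{theorem}\label{Thm3}
Let $(M^4,g)$ be closed and connected, with $Ric=3g$. If $(M,g)$ is not the round $S^4$, then
\[
\sup_{p\in M}m(p)\ge1,
\]
with equality if and only if $(M,g)$ is isometric to $(\CP,g_{FS})$.
\end{theorem}

The same method gives an explicit volume gap, and hence a bound at every point:

\begin{theorem}\label{Thm4}
Under the assumptions of Theorem \ref{Thm3}, if $(M,g)$ is not the round $S^4$, then $\theta<24/25$, and $m(p)>1/18$ for every $p\in M$.
\end{theorem}

\begin{remark}
The natural common strengthening of the two mass gaps is that $m(p)\ge1$ at \emph{every} point. We do not prove this. By the results above and \eqref{topvol}, a counterexample would be simply connected, with $b_+,b_-\ge2$ and $0.696<\theta<0.96$. The constants in Theorem \ref{Thm4} are not meant to be optimal. Also, the metrics in Theorem \ref{Thm2} are not Einstein, and we do not claim that \eqref{main} is optimal among Einstein metrics for $\theta\neq\frac12,1$.
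\end{remark}

\subsection{Organization of the paper}
Section \ref{SecG} collects identities for the Green's function. Theorem \ref{Thm1} and its corollaries are proved in Section \ref{Sec1}, and Theorem \ref{Thm2} in Section \ref{Sec2}. Section \ref{SecW} contains two estimates for $W^+$. One bounds it from above in terms of $G$, and the other bounds it from below when $b_+\ge2$. In Section \ref{Sec3} we prove Theorems \ref{Thm3} and \ref{Thm4} by placing the pole where the Green potential of $|W^+|^2$ is largest.

\section{The Green's function}\label{SecG}

We write $\av{h}=V^{-1}\int_Mh\,dv$ and $E(h)=\int_M(|\nabla h|^2+2h^2)\,dv$. Integrating $LG=4\pi^2\delta_p$ gives $\int G\,dv=2\pi^2$. Let
\[
\beta=3(\theta^{-1}-1),\qquad \Gamma_y=G_y/\av{G_y}.
\]
Then $4\av{G}=3+\beta$, and Green's formula reads
\begin{equation}\label{rep}
h(y)=\tfrac12\av{\Gamma_y\,Lh}.
\end{equation}

On $M\setminus\{p\}$ put
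\[
w=\log G,\qquad q=|\nabla w|^2,\qquad \phi=4G-1-q,
\]
and let $P$ be the trace-free part of $G\,\nabla^2(G^{-1})=dw\otimes dw-\nabla^2w$. In the notation of \cite{GM}, $\phi=-FG$ and $P$ is the Schouten tensor of $G^2g$. Finally, let $\sigma=\sin^2(r/2)$ and $G_0=1/(4\sigma)=r^{-2}+\frac1{12}+O(r^2)$. On $S^4$, $G_0$ is the Green's function.

\begin{lemma}\label{pole}
If $Ric=3g$ near $p$, then $H=G-G_0$ is $C^1$ near $p$, $LH$ is bounded near $p$, and $m(p)=12H(p)$. Moreover $P$ is bounded, and $\phi\to m(p)$ at $p$.
\end{lemma}

\begin{proof}
Near $p$ we have $LH=G_0'(r)(\Delta r-3\cot r)$. The Einstein condition gives $\Delta r-3\cot r=O(r^3)$, with gradient $O(r^2)$. Hence $LH$ is bounded and $H\in C^{1,\alpha}$. Schauder estimates on dyadic annuli give $\nabla^2H=O(r^{-1})$. Formula \eqref{mass} becomes $m(p)=12H(p)$.

Next, $G^{-1}=4\sigma-16\sigma^2H/(1+4\sigma H)$ has Hessian $2g+O(r^2)$, so $P$ is bounded. Since $|\nabla G_0|^2=G_0^2(4G_0-1)$, we also find $q=4G_0-1-8H+O(r)$. Thus $\phi=12H+O(r)$.
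\end{proof}

For the rest of this section $Ric=3g$. From $\Delta G=2G$ we get
\begin{equation}\label{hess}
\Delta w=2-q,\qquad\nabla^2w=dw\otimes dw-P-\tfrac12(q-1)g.
\end{equation}
Therefore
\[
\nabla q=(q+1)\nabla w-2P\nabla w,\qquad |\nabla^2w|^2=|P|^2+q^2-q+1-2P(\nabla w,\nabla w).
\]
Bochner's formula now gives $\frac12\Delta q=|P|^2+q+1$. In terms of $\phi$,
\begin{equation}\label{phi}
\nabla\phi-\phi\nabla w=2P\nabla w,\qquad L\phi=2|P|^2 .
\end{equation}
By Lemma \ref{pole}, $\nabla w$ and $\nabla\phi$ are $O(r^{-1})$. So the equations for $\Delta w$ and $L\phi$ hold weakly across $p$, and the integrations by parts below have no boundary terms.

Let $S$ be the trace-free part of the restriction of $P$ to $(\nabla w)^\perp$, with $S=0$ where $\nabla w=0$. Parts $(i)$ and $(ii)$ of the next result restate computations of \cite{GM}; discarding $Y$ in $(ii)$ gives \eqref{GMineq}. Part $(iii)$ sharpens an argument from \cite[Section 2]{KP}.

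\begin{proposition}\label{basic}
$(i)$ $\av{|P|^2}=\av{\phi}=\beta$, and $\phi(y)=\av{\Gamma_y|P|^2}\ge0$ for all $y$.

$(ii)$ $Y:=\av{q|S|^2}\le(3+\beta)\,m(p)-\beta-\frac53\beta^2$.

$(iii)$ $\Gamma_y\ge\frac13$ for all $y\in M$.
\end{proposition}

\begin{proof}
By \eqref{hess}, $\av q=2$, so $\av\phi=\beta$. The rest of $(i)$ follows from \eqref{phi} and \eqref{rep}.

For $(ii)$, let $B=\av{\phi|P|^2}$. Then $B=\frac12\av{|\nabla\phi|^2+2\phi^2}\ge\beta^2$. Taking $y=p$ in $(i)$,
\[
\av{q|P|^2}=\av{(4G-1-\phi)|P|^2}=(3+\beta)m(p)-\beta-B.
\]
By \eqref{phi} and \eqref{hess},
\[
4\av{|P\nabla w|^2}=\av{|\nabla\phi|^2+\phi^2(\Delta w+q)}=2B.
\]
Since $P$ is trace-free, $q|S|^2\le q|P|^2-\frac43|P\nabla w|^2$, and $(ii)$ follows.

For $(iii)$, let $\gamma$ be the infimum of $\Gamma_p(y)$ over all $p\ne y$. By $(i)$,
\[
(3+\beta)\Gamma_p(y)-1\ge\phi(y)\ge\gamma\beta.
\]
Taking the infimum gives $3\gamma\ge1$.
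\end{proof}

\section{The proofs of Theorem \ref{Thm1} and its corollaries}\label{Sec1}

We extend the radial Neumann solution by a constant, as Weinberger \cite{W} did for eigenvalues, and transplant it to $M$ in the manner of Cheeger--Yau \cite{CY}. A barrier that is constant outside a ball was used in \cite{GM2} to bound the mass from above. The constant term of the Green's function under $Ric\ge0$ is studied in \cite{HLZ}.

\begin{proof}[Proof of Theorem \ref{Thm1}]
If $\theta=1$, then $M$ is the round sphere and $m=0$. Assume $\theta<1$, and let $C\subset S^4$ be the cap of volume $V$ and radius $R$. With $s$ as in \eqref{mu} and $c=1/(4s^2)$, define
\begin{equation}\label{Psi}
\Psi(r)=\begin{cases}\dfrac1{4\sigma}+\dfrac{\mu(\theta)}{12(1-\sigma)},&r\le R,\\[6pt] c,&r\ge R.\end{cases}
\end{equation}
This function is $C^1$ and is strictly decreasing on $(0,R]$, where it satisfies $\Psi''+3\cot r\,\Psi'=2\Psi$. The radial volume element of $S^4$ is $16\pi^2\sigma(1-\sigma)\,d\sigma$, so $\int_C\Psi=2\pi^2$.

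By Lemma \ref{pole}, $v=G-\Psi(r)$ is Lipschitz on $M$, and $12v(p)=m(p)-\mu(\theta)$. Since $\Psi'\le0$, the distributional Laplacian comparison theorem gives
\[
Lv=\lambda-2c\,\mathbf 1_{\{r>R\}}.
\]
Here $\lambda$ is a nonnegative measure supported in $\{r\le R\}$, with bounded density near $p$. We integrate $G=v+(\Psi-c)+c$ against $Lv$ to get
\begin{equation}\label{identity}
\frac{\pi^2}{3}\big(m(p)-\mu(\theta)\big)=E(v)+\int_M(\Psi-c)\,d\lambda+2c\int_Mv .
\end{equation}
The first two terms on the right are nonnegative. So is the third: by Bishop's inequality and $V=Vol(C)$,
\[
\int_Mv=2\pi^2-cV-\int_M(\Psi-c)\ge2\pi^2-c\,Vol(C)-\int_C(\Psi-c)=0.
\]
This proves \eqref{main}.

If equality holds, then Bishop's inequality is an equality on $B_R(p)$. This ball is then isometric to $C$ and has full measure in $M$. So $M$ has constant curvature $1$, and since $\theta<1$ it is $\RP$. Conversely, on $\RP$ we have $G=\Psi$ with $s=\frac12$.
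\end{proof}

\subsection{The proofs of Corollaries \ref{Cor1} and \ref{Cor2}}
By \eqref{topvol}, a non-standard Einstein metric has $\theta\le\frac13$ on $S^4$ and $\theta\le\frac14$ on $\CP$. This gives Corollary \ref{Cor1}. For Corollary \ref{Cor2}, note that $\mu(\theta)=3\cot^4(R/2)$, and that $R\le\operatorname{diam}(M)$ by Bishop's inequality. \qed

\section{The proof of Theorem \ref{Thm2}}\label{Sec2}

Write $\theta_R$ for the volume ratio of the cap of radius $R$.

\begin{lemma}\label{upper}
If a closed ball $B=\overline{B_{R}(p)}\subset M$ is isometric to a round cap of radius $R$, then $m(p)\le\mu(\theta_R)$.
\end{lemma}

\begin{proof}
Take $\Psi$ as in \eqref{Psi}, with $\theta=\theta_R$. Then $v=G-\Psi$ satisfies $Lv=0$ in $B$, and $\partial_rv=\partial_rG$ on $\partial B$. Hence
\begin{align*}
4\pi^2v(p)&=\oint_{\partial B}\Psi\,\partial_rv=\oint_{\partial B}(G\,\partial_rG-v\,\partial_rv)\\
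&=-\int_{M\setminus B}(|\nabla G|^2+2G^2)-\int_B(|\nabla v|^2+2v^2)\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We fold a cap in half inside $S^5$. Fix $0<R'<R<\pi/2$ and set $T=\tan R$. Central projection identifies the open hemisphere of $S^5$ centered at $p$ with $\mathbb R^5$, and it preserves convexity. Write $X=(\zeta,y,z)\in\mathbb R^3\times\mathbb R\times\mathbb R$, and for large $j$ let
\[
F_1=jz^2-y,\qquad F_2=|X|^2-T^2.
\]
Choose $\epsilon>0$ with $\tan^2R'<T^2-2\epsilon$, and a smooth, even, convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge\epsilon$. The function $F=\frac12(F_1+F_2+\chi(F_1-F_2))$ is smooth and convex, and $F\ge\max(F_1,F_2)$. The convex body $\Omega=\{F\le0\}$ agrees with $\{F_1\le0\}$ in the region $|X|^2<T^2-2\epsilon$. Its boundary is a smooth four-sphere through $p$. By the Gauss equation, the metric induced from $S^5$ has sectional curvature at least $1$.

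The cylinder $\Sigma=\{F_1=0\}$ is ruled by totally geodesic three-dimensional submanifolds. Its second fundamental form is semidefinite, so it has rank at most one, and $\Sigma$ has constant curvature $1$. Being simply connected, $\Sigma$ admits a local isometry to $S^4$.

Intrinsic distances dominate ambient ones, so the closed ball of radius $R'$ about $p$ in $\partial\Omega$ lies in $\Sigma$. On the corresponding ball in the tangent space, $\exp_p$ followed by the local isometry is the exponential map of $S^4$, which is injective. The ball is therefore a round cap. By Lemma \ref{upper}, $m(p)\le\mu(\theta_{R'})$, and the volume ratio of $\partial\Omega$ is at least $\theta_{R'}$.

On the other hand, $\Omega$ lies in the convex body $\{|X|\le T,\ y\ge0,\ |z|\le\sqrt{T/j}\}$. As $j\to\infty$, the boundary volume of this body tends to twice the volume of half a cap of radius $R$. By Crofton's formula, boundary volume is monotone under inclusion of convex bodies. So the volume ratio of $\partial\Omega$ is at most $\theta_R+o(1)$.

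Now let $R'$ and $R$ tend to the radius corresponding to $\theta$. The matching lower bound for $m(p)$ is Theorem \ref{Thm1}.
\end{proof}

\section{Two estimates for the Weyl tensor}\label{SecW}

From now on $M$ is oriented and $Ric=3g$. We write $W=W^+$, and let $|W|$ be its Hilbert--Schmidt norm as an endomorphism of $\Lambda^+$. Set
\[
a=|W|/\sqrt6,\qquad K=\max_M a,\qquad f=a^{1/3}.
\]
The eigenvalues of $W$ are at most $2a$. Our sign convention makes $R_{1212}$ a sectional curvature.

We use the following standard facts (see \cite{Der}, \cite{GL}). The tensor $W$ is divergence-free, and $W_{ijkl}W_{ijkm}=6a^2g_{lm}$. Moreover
\[
\tfrac12\Delta|W|^2=|\nabla W|^2+6|W|^2-18\det W,\qquad|\nabla W|^2\ge\tfrac53\big|\nabla|W|\big|^2,
\]
and $18\det W\le\sqrt6|W|^3$. Applying these to $(a^2+\epsilon)^{1/6}$ and letting $\epsilon\to0$ gives
\begin{equation}\label{Lf}
Lf\le2f^4
\end{equation}
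in the sense of distributions. An Einstein metric minimizes the Yamabe functional in its conformal class \cite{Ob}, so
\begin{equation}\label{Sob}
E(h)\ge2\sqrt V\,\|h\|_{L^4}^2\qquad\text{for all } h\in H^1(M).
\end{equation}
These inequalities lead to the estimate of \cite{Gur} and \cite{GL}: either $W\equiv0$ or $\av{a^2}\ge1$.

\subsection{An upper bound}
The first estimate comes from the familiar device of commuting three derivatives of a potential. For a different rigidity argument involving $W$ and Green's functions, see \cite[Theorem 1.4]{KP}.

\begin{proposition}\label{Wup}
Let $\eta=\eta(w)\ge0$ be $C^1$, with $\eta$ and $\eta'$ bounded. Then
\[
3\av{\eta a^2q}\le\av{2\eta a|P|^2+\sqrt{3/2}\;|2\eta+\eta'|\,aq|S|}.
\]
\end{proposition}

\begin{proof}
For symmetric tensors write $W(h,h')=W_{ijkl}h_{ik}h'_{jl}$. By \eqref{hess} and the symmetries of $W$,
\[
Z_i:=W_{ijkl}P_{jk}w_l=-W_{ijkl}w_{jk}w_l .
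\]
We have $\nabla_iw_{jk}-\nabla_jw_{ik}=R_{ijkm}w_m$ and $W_{ijkl}R_{ijkm}=6a^2g_{lm}$. Since $W$ is divergence-free,
\[
\operatorname{div}Z=-3a^2q+W(\nabla^2w,\nabla^2w)=-3a^2q+W(P,P)-2W(dw\otimes dw,P).
\]
Also $Z\cdot\nabla w=-W(dw\otimes dw,P)$ and $Z=O(r^{-1})$. Integrating $\operatorname{div}(\eta Z)$ gives
\[
3\av{\eta a^2q}=\av{\eta\,W(P,P)-(2\eta+\eta')\,W(dw\otimes dw,P)}.
\]

For a unit vector $\nu$, the tensor $W(\nu,\cdot,\nu,\cdot)$ is a trace-free form on $\nu^\perp$ of norm $\frac12|W|$. Hence $|W(dw\otimes dw,P)|\le\sqrt{3/2}\,aq|S|$.

To bound the other term, diagonalize $P$, with eigenvalues $p_1,\dots,p_4$. Let $\lambda_2,\lambda_3,\lambda_4$ be the diagonal entries of $W$ in the associated basis of $\Lambda^+$, so that $\lambda_i=2W_{1i1i}$. Since $\sum p_i=\sum\lambda_i=0$,
\[
W(P,P)=\sum_{i=2}^4\lambda_i(p_1+p_i)^2\le2a\sum_{i=2}^4(p_1+p_i)^2=2a|P|^2.\qedhere
\]
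\end{proof}

\subsection{A lower bound}
Gursky \cite{Gur98} bounded $\int|W^+|^2$ from below using one self-dual harmonic form. A second form improves the constant.

\begin{proposition}\label{Wlow}
If $b_+(M)\ge2$, then $\av{a^2}\ge113/81$.
\end{proposition}

\begin{proof}
Let $\omega_1,\omega_2$ be $L^2$-orthonormal self-dual harmonic forms. Set $\rho=|\omega_1|^2+|\omega_2|^2$, and where $\rho>0$ let
\[
N=(N_1,N_2)=\rho^{-1}\big(|\omega_1|^2-|\omega_2|^2,\ 2\,\omega_1\cdot\omega_2\big).
\]
Then $|N|\le1$. A constant rotation of the pair $(\omega_1,\omega_2)$ fixes $\rho$ and rotates $N$ by twice the angle.

\smallskip
\emph{Step 1: a Kato inequality.} We claim that where $\rho>0$,
\begin{equation}\label{Kato}
|\nabla\omega_1|^2+|\nabla\omega_2|^2\ge\tfrac32|\nabla\sqrt\rho|^2+\tfrac14\rho|\nabla N|^2.
\end{equation}
After a constant rotation and scaling, we may assume that at the given point $\omega_i=r_ie_i$. Here $r_1^2+r_2^2=1$, and $e_1,e_2,e_3$ is an orthonormal basis of $\Lambda^+$.

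Write $\nabla\omega_i=\sum_k\alpha_{ik}\otimes e_k$. The equation $d^*\omega_i=0$ says that $\sum_kJ_k\alpha_{ik}=0$, where $J_k$ are the anticommuting complex structures determined by the $e_k$. So $|\alpha_{i3}|=|I\alpha_{i1}+\alpha_{i2}|$, where $I=J_2^{-1}J_1$ is again an orthogonal complex structure. It follows that
\[
|\nabla\omega_1|^2=\tfrac32|\alpha_{11}|^2+2|\alpha_{12}+\tfrac12I\alpha_{11}|^2,\qquad
|\nabla\omega_2|^2=\tfrac32|\alpha_{22}|^2+2|\alpha_{21}-\tfrac12I\alpha_{22}|^2.
\]
Put
\[
u=r_1\alpha_{22}-r_2\alpha_{11},\qquad v=r_2(\alpha_{12}+\tfrac12I\alpha_{11})+r_1(\alpha_{21}-\tfrac12I\alpha_{22}).
\]
Since $\nabla\sqrt\rho=r_1\alpha_{11}+r_2\alpha_{22}$, the left side of \eqref{Kato} is at least $\frac32|\nabla\sqrt\rho|^2+\frac32|u|^2+2|v|^2$. On the other hand, $\nabla N_1=-4r_1r_2u$ and $\nabla N_2=2v+Iu$. Thus
\[
\tfrac14|\nabla N|^2\le|u|^2+|v+\tfrac12Iu|^2\le\tfrac32|u|^2+2|v|^2,
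\]
which proves \eqref{Kato}.

\smallskip
\emph{Step 2: a differential inequality.} The Weitzenb\"ock formula for self-dual harmonic forms is
\[
\tfrac12\Delta|\omega_i|^2=|\nabla\omega_i|^2+4|\omega_i|^2-2\,W\omega_i\cdot\omega_i.
\]
The endomorphism $\sum\omega_i\otimes\omega_i$ has eigenvalues $\frac12\rho(1\pm|N|)$ and $0$. Its trace-free part therefore has squared norm $\rho^2(1+3|N|^2)/6$, and so $\sum W\omega_i\cdot\omega_i\le a\rho\sqrt{1+3|N|^2}$. By \eqref{Kato}, $\psi=\rho^{1/4}$ satisfies
\begin{equation}\label{Lpsi}
L\psi\le\Big(a\sqrt{1+3|N|^2}-\tfrac18|\nabla N|^2\Big)\psi\qquad\text{on }\{\rho>0\}.
\end{equation}

\smallskip
\emph{Step 3: the Sobolev inequality.} Let $\mathbb E$ denote the mean with respect to $\rho\,dv$, and let $y=\mathbb E|N|^2\in[0,1]$. Orthonormality gives $\mathbb EN=0$. After a rotation we may also assume $\mathbb EN_1^2=\mathbb EN_2^2=y/2$.

Consider the four functions $h=1\pm\frac12N_j$. Averaged over these four, $h^2$ equals $1+\frac18|N|^2$ and $|\nabla h|^2$ equals $\frac18|\nabla N|^2$. With $\psi_\epsilon=(\psi-\epsilon)_+$, integration by parts gives
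\[
E(h\psi_\epsilon)\le\int_M\big(h^2\psi_\epsilon L\psi+\psi_\epsilon^2|\nabla h|^2\big)\,dv .
\]
Average over $h$ and use \eqref{Lpsi}. The terms in $|\nabla N|^2$ have a nonpositive sum. Now apply \eqref{Sob} on the left and Cauchy--Schwarz on the right, and let $\epsilon\to0$:
\begin{equation}\label{avg}
\frac12\sum_h\big(\mathbb Eh^4\big)^{1/2}\le\av{a^2}^{1/2}\Big(\mathbb E\big[(1+\tfrac18|N|^2)^2(1+3|N|^2)\big]\Big)^{1/2}.
\end{equation}
By convexity in $|N|^2$, the last mean is at most $1+\frac{65}{16}y$.

For the left side, project $h^2=1+\frac14N_j^2\pm N_j$ onto the orthogonal functions $1$ and $N_j$. If $y>0$, Bessel's inequality gives
\[
\mathbb Eh^4\ge(1+y/8)^2+\big(\sqrt{y/2}\pm t_j\big)^2,\qquad t_j=\tfrac14\,\mathbb EN_j^3/\sqrt{y/2}.
\]
By the triangle inequality in $\mathbb R^2$, the left side of \eqref{avg} is at least $2\big((1+y/8)^2+y/2\big)^{1/2}$. This also holds when $y=0$. Hence
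\[
\av{a^2}\ge\frac{64+48y+y^2}{16+65y}=\frac{113}{81}+\frac{(1-y)(3376-81y)}{81(16+65y)}\ge\frac{113}{81}.\qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{Thm3} and \ref{Thm4}}\label{Sec3}

Assume $W\not\equiv0$, so that $\av{a^2}\ge1$ and $K\ge1$. Let $U(y)=\av{\Gamma_ya^2}$ be the solution of $LU=2a^2$. \emph{We take the pole $p$ to be a maximum point of $U$}, and set
\[
\xi=\tfrac12\av{a^2q}.
\]
With this choice, $\xi$ controls both the mean and the maximum of the curvature.

\begin{lemma}\label{Kbound}
We have $\xi\ge\av{a^2}$, and
\begin{equation}\label{Kxi}
2K+\log K\le4\xi+\tfrac23\sqrt\xi+\tfrac16\log\xi-\tfrac83.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi}, $\av{a^2\phi}=\av{U|P|^2}\le\beta U(p)$. Also $\av{4Ga^2}=(3+\beta)U(p)$ and $U(p)\ge\av U=\av{a^2}$. Therefore
\begin{equation}\label{xi}
2\xi=\av{a^2(4G-1-\phi)}\ge3U(p)-\av{a^2}\ge2\av{a^2}.
\end{equation}

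Let $t_0=4^{-1/3}$. Define $\Theta(t)=2t^3+3\log t+4$ for $t\ge t_0$, and extend $\Theta$ to $[0,t_0]$ by its tangent line. Then $\Theta$ is $C^2$, increasing and convex, while $t\mapsto\Theta(t^{1/6})$ is concave. By \eqref{Lf}, the function $h=\Theta(f)$ satisfies
\[
\tfrac12Lh\le\Theta(f)+(f^4-f)\Theta'(f)
\]
in the sense of distributions. (Near the zeros of $a$, $h$ is an affine function of $f$.)

For $f\ge t_0$ the right side equals $6a^2-(a-1-\log a)$, which is at most $6a^2$. For $f\le t_0$ it equals $\Theta(0)+\Theta'(t_0)f^4$. This is increasing in $f$, and at $t_0$ it equals $\frac98-\log4<0$. Thus $\frac12Lh\le6a^2$ on $M$.

Let $y$ be a maximum point of $a$. By \eqref{rep}, Proposition \ref{basic}$(iii)$ and \eqref{xi},
\[
h(y)=\tfrac13\av h+\tfrac12\av{(\Gamma_y-\tfrac13)Lh}\le\tfrac13\av h+6U(y)-2\av{a^2}\le\tfrac13\av h+4\xi.
\]
Here $h(y)=2K+\log K+4$. Jensen's inequality gives $\av h\le\Theta(\xi^{1/6})=2\sqrt\xi+\frac12\log\xi+4$, and \eqref{Kxi} follows.
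\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm3}]
For $g_{FS}$ we have $G=1/(2\sin^2(r/\sqrt2))$, so $m\equiv1$. It therefore suffices to derive a contradiction when $m\le1$ everywhere and $(M,g)$ is neither the round $S^4$ nor $(\CP,g_{FS})$.

By Proposition \ref{basic}$(ii)$, at every pole
\begin{equation}\label{Y}
0\le Y\le3-\tfrac53\beta^2 .
\end{equation}
In particular $\beta<\frac32$, that is, $\theta>\frac23$. Bishop's inequality on the universal cover shows that $M$ is simply connected. By \eqref{topvol}, $\chi(M)>4$, so $b_2\ge3$. We orient $M$ so that $b_+\ge2$. Proposition \ref{Wlow} and Lemma \ref{Kbound} then give $\xi\ge\frac{113}{81}>1.39$.

Proposition \ref{Wup} with $\eta\equiv1$, together with Cauchy--Schwarz, gives $6\xi\le2K\beta+\sqrt{12\xi Y}$. By \eqref{Y} and Cauchy--Schwarz in $\mathbb R^2$,
\[
\xi\le\frac K{\sqrt5}\cdot\frac{\sqrt5\,\beta}3+\sqrt\xi\,\sqrt{1-\tfrac59\beta^2}\le\sqrt{\tfrac15K^2+\xi}.
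\]
Hence $K\ge\kappa(\xi):=\sqrt{5\xi(\xi-1)}$, and \eqref{Kxi} implies $D(\xi)\le0$, where
\[
D(t)=2\kappa(t)+\log\kappa(t)-\big(4t+\tfrac23\sqrt t+\tfrac16\log t-\tfrac83\big).
\]
For $t>1$ we have $\kappa'\ge\sqrt5$ and $(\log\kappa)'\ge1/t$, so $D'\ge2\sqrt5-\frac{13}3>0$. At $t=1.39$ we have $\kappa>1.64$, so $2\kappa+\log\kappa>3.76$. The term in parentheses is there less than
\[
5.56+\tfrac23(1.18)+\tfrac16(0.39)-\tfrac83<3.75.
\]
Thus $D(\xi)>D(1.39)>0$, a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm4}]
Suppose $\theta\ge\frac{24}{25}$, so that $\beta\le\frac18$ and $M$ is simply connected. Since $M$ is not round, we can orient it so that $W\not\equiv0$. Choose $p$ and $\xi\ge1$ as above.

We first note that $K\le2.03\,\xi$. This is clear if $K\le\xi$. Otherwise \eqref{Kxi} gives
\[
K\le2\xi+\tfrac13\sqrt\xi-\tfrac43\le\big(2+\tfrac1{48}\big)\xi.
\]

We have no upper bound for $m(p)$ here, so we cut off near the pole. Let
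\[
c=2\xi,\qquad t=\min\big(1,\sqrt{c/G}\big),\qquad\eta=t^2(2-t)^2,\qquad X=\av{\eta a^2q}.
\]
Then $\eta$ is a $C^1$ function of $w$, with $\eta\le1$ and $2\eta+\eta'=2t\sqrt\eta$. Since $\phi\ge0$, we also have $t^2q\le4c$. Proposition \ref{Wup} gives
\begin{equation}\label{cut}
3X\le2K\beta+\sqrt{24c\beta X}.
\end{equation}

At a regular value $\ell$ of $G$,
\[
\oint_{\{G=\ell\}}|\nabla G|=4\pi^2-2\int_{\{G>\ell\}}G\le4\pi^2.
\]
So the coarea formula gives
\[
\av{(1-\eta)q}\le\frac{4\pi^2}{cV}\int_0^1\big(1-t^2(2-t)^2\big)\,2t\,dt=\frac2{5\theta c}.
\]
Therefore $X\ge2\xi-2K^2/(5\theta c)\ge1.1\,\xi$. Dividing \eqref{cut} by $X$, we obtain
\[
3\le\frac{4.06}{8.8}+\sqrt{\frac6{1.1}}<2.8,
\]
a contradiction. Hence $\theta<\frac{24}{25}$.

It follows that $s<0.88$ in \eqref{mu}. Theorem \ref{Thm1} then gives $m>3(3/22)^2>\frac1{18}$ at every point.
\end{proof}

\begin{thebibliography}{99}

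\bibitem{CY} J. Cheeger and S.-T. Yau, A lower bound for the heat kernel, {\em Comm. Pure Appl. Math.} {\bf 34} (1981), 465--480.

\bibitem{Der} A. Derdzi\'nski, Self-dual K\"ahler manifolds and Einstein manifolds of dimension four, {\em Compositio Math.} {\bf 49} (1983), 405--433.

\bibitem{Gur98} M. J. Gursky, The Weyl functional, de Rham cohomology, and K\"ahler--Einstein metrics, {\em Ann. of Math.} {\bf 148} (1998), 315--337.

\bibitem{Gur} M. J. Gursky, Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere, {\em Math. Ann.} {\bf 318} (2000), 417--431.

\bibitem{GL} M. J. Gursky and C. LeBrun, On Einstein manifolds of non-negative sectional curvature, {\em Ann. Global Anal. Geom.} {\bf 17} (1999), 315--328.

\bibitem{GM} M. J. Gursky and A. Malchiodi, Mass and volume of four-dimensional Einstein metrics, arXiv:2512.07257.

\bibitem{GM2} M. J. Gursky and A. Malchiodi, Einstein four-manifolds of positive sectional curvature and ADM mass, arXiv:2609.30803.

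\bibitem{HM} S. Honda and I. Mondello, Sphere theorems for RCD and stratified spaces, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 22} (2021), 903--923.

\bibitem{HLZ} Z. Huang, B. Luo and J. Zhou, Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant, arXiv:2610.36998.

\bibitem{KP} J. Kim and J. Park, Rigidity and volume pinching for the sharp gradient estimate in positive Ricci curvature, arXiv:2609.03739.

\bibitem{Man} C. Manea, Sharp gradient estimates and monotonicity in positive Ricci curvature, arXiv:2512.05467.

\bibitem{Ob} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, {\em J. Differential Geom.} {\bf 6} (1971), 247--258.

\bibitem{Oz} T. Ozuch, Positive Einstein metrics on infinitely many four-manifolds, arXiv:2610.08052.

\bibitem{V} J. A. Viaclovsky, The mass of the product of spheres, {\em Comm. Math. Phys.} {\bf 335} (2015), 17--41.

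\bibitem{W} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, {\em J. Rational Mech. Anal.} {\bf 5} (1956), 633--636.

\end{thebibliography}
\end{document}
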